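\documentclass[final]{siamltex}
\usepackage{amsmath,amssymb}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\n}{{\bf n}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}

\title{The Robin cement for Maxwell's equations on non-conforming grids:
optimal convergence and a counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We analyze the domain decomposition method that glues independent edge element
grids by Robin interface conditions, for the time-harmonic Maxwell equations in
3D. We assume that the grids are in general position on the interfaces, which
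can be arranged by moving the nodes by any small fixed fraction of the mesh
size. The method is then stable at every frequency on fine enough grids,
converges for every square integrable source, and has optimal order for
elements of every degree. The Schwarz solver converges with a factor $1-ch^2$.
Cross edges, lossless media and rough coefficients are allowed. Some condition
on the grids is needed: we prove that the method is unstable on two uniform
grids that differ only by the direction of their diagonals.
\end{abstract}

\section{Introduction}
The aim of this paper is to decide whether the Robin cement is a convergent
discretization of Maxwell's equations. The cement extends the Schwarz algorithm
of Lions \cite{Lions} to non-conforming grids, by imposing the Robin interface
conditions weakly on each side of an interface. It was developed for finite
volumes in \cite{AJMN} and for finite elements in \cite{GJMN}. Japhet, Maday
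and Nataf \cite{JMN} analyzed it for the operator $Id-\Delta$, with elements of
degree at most $13$ in 2D and of degree $1$ in 3D; see also \cite{JMN2}. They
pointed out that Lee, Vouvakis and Lee \cite{LVL} had implemented the same idea
for Maxwell's equations, with no analysis. That method has since been used for
large antenna arrays and periodic structures \cite{VCL}, \cite{PL}. We know of
no stability or error estimate for it on non-conforming grids.

We consider the following problem: Find $E$ such that
\begin{align}
\curl(\nu\curl E)-(\kappa^2\varepsilon+i\kappa\sigma)E&=f
 &&\text{in }\Omega,\label{pde}\\
(\nu\curl E)\times\n&=i\kappa E_T&&\text{on }\partial\Omega.\label{bc}
\end{align}
Here $\kappa>0$ and $E_T$ is the tangential trace. The conductivity $\sigma$
may vanish. The zero order term then has the wrong sign, and it is not a compact
perturbation because the curl annihilates all gradients. A gradient on one grid
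is in general not projected to a gradient on the other grid. The coupling can
therefore give a small curl to a gradient field and so create a false
resonance. This difficulty has no counterpart in \cite{JMN}.

On conforming grids the question does not arise, since the limit of the Schwarz
algorithm is the usual finite element solution. The algorithm itself goes back
to \cite{DJR} for Maxwell's equations, and its convergence is well understood,
see \cite{CGJ}, \cite{CP}, \cite{CCP} and \cite{Pechstein}. On non-conforming
grids, error estimates are known for other couplings of edge elements. Mortar
methods are studied in \cite{BBM}, \cite{XH} and, with specially designed
multipliers on nested interface grids, in \cite{HSZ}. For the interior penalty
coupling of edge elements of the first kind, the estimate of \cite{CHO} loses
one order.

Our answer has two parts. In section~\ref{sec:analysis} we assume that the two
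grids on each interface \emph{interlock}. This holds, for instance, if no
interior edge of one grid is almost covered by the edges of the other. We prove
that the cement is then stable uniformly in $h$ (theorem~\ref{th:stab}). It
converges in $H(\curl)$ without any regularity assumption, and with the optimal
order $h^p$ for piecewise smooth fields and any degree $p$
(theorem~\ref{th:err}). We also bound the convergence factor of the iterative
solver (theorem~\ref{th:iter}). The Robin parameter is any fixed impedance, and
the edges shared by several subdomains need no special treatment. In
section~\ref{sec:example} we show that the false resonance does occur without
interlocking, for quadratic elements on uniform grids
(theorem~\ref{th:counter}). The danger thus comes from grids that match
partially.

Both parts rest on a reformulation of the cement with one multiplier that is
not discretized (lemma~\ref{lem:mixed}). The key estimate, proven in the
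appendix, says that on interlocking grids the discrete surface divergence of
this multiplier controls its true divergence. We combine it with a compactness
argument of the kind that is classical for conforming edge elements
\cite{Kikuchi}, \cite{Monk}.

\section{The method and the iterative solver}

\subsection{Continuous case}
Let $\Omega\subset\R^3$ be a bounded Lipschitz polyhedron, divided into
non-overlapping Lipschitz polyhedra $\Omega^1,\dots,\Omega^K$. The union
$\Sigma$ of the interfaces is cut into finitely many closed plane Lipschitz
polygons $F$, called \emph{faces}. Each face lies between two subdomains
$\Omega^k$ and $\Omega^\ell$, $k<\ell$, and its normal $\n$ points out of
$\Omega^k$. The boundaries of the faces consist of finitely many points, called
\emph{corners}, and open segments, called \emph{ridges}. We choose them so that
the whole configuration, $\partial\Omega$ included, is locally invariant by
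translation along each ridge.

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and the norm of
$L^2(\Omega)$, and $\la\cdot,\cdot\ra_S$ and $\|\cdot\|_S$ for those of
$L^2(S)$. Derivatives of piecewise defined functions are taken in each
subdomain. On a face, $[v]=v_{k,T}-v_{\ell,T}$ for a vector field and
$[\chi]=\chi_k-\chi_\ell$ for a scalar function.

The coefficients $\nu,\varepsilon,\sigma$ are real symmetric matrices with
entries in $L^\infty(\Omega)$. We assume that $\nu$ and $\varepsilon$ are
uniformly positive definite and that $\sigma\ge0$. Let
\begin{align*}
a(u,v)&=(\nu\curl u,\curl v)-((\kappa^2\varepsilon+i\kappa\sigma)u,v)
 -i\kappa\la u_T,v_T\ra_{\partial\Omega},\\
\|v\|_X^2&=\|v\|^2+\|\curl v\|^2+\|v_T\|_{\partial\Omega}^2 .
\end{align*}
We denote by $a_k$ the contribution of $\Omega^k$ to $a$, and by $X$ the space
of the $v\in H(\curl;\Omega)$ with $v_T\in L^2(\partial\Omega)$. The space
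$C^\infty(\overline\Omega)^3$ is dense in $X$ \cite[Theorem 3.54]{Monk}.
Problem (\ref{pde})--(\ref{bc}) reads: Find $E\in X$ such that
\begin{equation}\label{vf}
a(E,v)=(f,v)\qquad\forall v\in X.
\end{equation}
We assume that it has a unique solution for each $f\in L^2(\Omega)^3$. This is
so for all $\kappa>0$ in the usual piecewise homogeneous media
\cite[Chapter 4]{Monk}.

The field $H=\nu\curl E$ also belongs to $X$. With the currents
$j_k=H\times\n_k$, where $\n_k$ is the outward normal of $\Omega^k$, the
interface conditions are
\[
j_k+\alpha E_{k,T}=-j_\ell+\alpha E_{\ell,T},\qquad \alpha=-i\eta,
\]
and the same with $k$ and $\ell$ exchanged. The impedance $\eta>0$ is fixed;
the usual choice is $\eta=\kappa$.

\subsection{Discrete case}
Each $\Omega^k$ has its own conforming tetrahedral grid. The grids are shape
regular, all diameters lie between $ch$ and $h$, and each face in
$\partial\Omega^k$ is a union of triangles of the grid of $\Omega^k$. Let
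$X_h^k$ be the N\'ed\'elec space of the first kind of degree $p\ge1$, where
$p=1$ is the Whitney element. Let $S_h^k$ be the Lagrange space of degree $p$,
so that $\nabla S_h^k\subset X_h^k$. We set $X_h=\prod X_h^k$ and
$S_h=\prod S_h^k$. The notation $A\lesssim B$ means $A\le CB$, where $C$ depends
on the grids only through the constants in our assumptions on them.

For the currents we use the full space $Y_h^{k,F}$ of the tangential traces of
$X_h^k$ on $F$. No continuity is imposed between two faces and, unlike in
\cite{JMN}, the space is not reduced near $\partial F$. We denote by $P_k$ the
$L^2(F)$ projection onto $Y_h^{k,F}$, and we set $Q_k=Id-P_k$. The discrete
problem is: Find $E_h=(E_k)\in X_h$ and $j_{k,F}\in Y_h^{k,F}$ such that
\begin{align}
a_k(E_k,v)-\sum_{F\subset\partial\Omega^k}\la j_{k,F},v_T\ra_F&=(f,v)
 \qquad\forall v\in X_h^k,\label{cem1}\\
j_{k,F}+\alpha E_{k,T}&=P_k(-j_{\ell,F}+\alpha E_{\ell,T}),\label{cem2}
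\end{align}
for all subdomains and on both sides of every face.

The iterative solver acts on the Robin data $g_{k,F}\in Y_h^{k,F}$. Given $g^n$
and a relaxation parameter $0<\omega<1$, it computes $E_k^n\in X_h^k$ and
$g^{n+1}$ from
\begin{align}
a_k(E_k^n,v)+\sum_{F\subset\partial\Omega^k}
 \la\alpha E^n_{k,T}-g^n_{k,F},v_T\ra_F&=(f,v)
 \qquad\forall v\in X_h^k,\label{alg1}\\
(1-\omega)g^n_{k,F}+\omega P_k(2\alpha E^n_{\ell,T}-g^n_{\ell,F})
 &=g^{n+1}_{k,F}.\label{alg2}
\end{align}
Its fixed points are the data $g_{k,F}=j_{k,F}+\alpha E_{k,T}$ of the solutions
of (\ref{cem1})--(\ref{cem2}).

Let $\Lambda$ be the space of all square integrable tangential fields on
$\Sigma$. On each face we set $\cQ=Q_k+Q_\ell$, and we define
\[
|\mu|_h^2=\la\cQ\mu,\mu\ra_\Sigma
=\sum_F\left(\|Q_k\mu\|_F^2+\|Q_\ell\mu\|_F^2\right).
\]

\begin{lem}\label{lem:mixed}
Problem (\ref{cem1})--(\ref{cem2}) is equivalent to the following one: Find
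$(E_h,\lambda_h)\in X_h\times\Lambda$ such that
\begin{equation}\label{mixed}
a(E_h,v)-\la\lambda_h,[v]\ra_\Sigma=(f,v)\quad\forall v\in X_h,
\qquad \alpha[E_h]+\cQ\lambda_h=0 .
\end{equation}
The currents are $j_{k,F}=P_k\lambda_h$ and $j_{\ell,F}=-P_\ell\lambda_h$.
\end{lem}

{\bf Proof.} Fix a face, a field $u\in X_h$ and discrete currents $j_k,j_\ell$.
Let $b_k=j_k+\alpha u_{k,T}-P_k(-j_\ell+\alpha u_{\ell,T})$ be the defect in
(\ref{cem2}), and define $b_\ell$ in the same way. The field
$\lambda=\frac12(j_k-j_\ell-\alpha[u])$ satisfies
\begin{equation}\label{defect}
P_k\lambda=j_k-\frac{b_k}2,\qquad P_\ell\lambda=-j_\ell+\frac{b_\ell}2,\qquad
\alpha[u]+\cQ\lambda=\frac{b_k-b_\ell}2 .
\end{equation}
Hence (\ref{cem1})--(\ref{cem2}) implies (\ref{mixed}). Conversely, take a
solution of (\ref{mixed}) and define the currents as stated. Then (\ref{cem1})
holds, and the second equation of (\ref{mixed}) says that $\lambda_h=\lambda$.
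So (\ref{defect}) gives $b_k=b_\ell=0$. $\Box$

\subsection{Interlocking grids}
Each face carries two triangulations. In section~\ref{sec:analysis} and in the
appendix we make the following hypothesis.

\medskip\noindent
{\bf Assumption (I).} {\em There are $N$ and $\vartheta>0$, independent of $h$,
such that on each face one of the two triangulations has the following
property. Any two of its triangles that share an edge are the ends of a chain
of at most $N$ triangles, taken alternately from the two triangulations, in
which consecutive triangles overlap in an area at least $\vartheta h^2$.}
\medskip

\begin{rem}\label{rem:move}\rm
Suppose that each interior edge of one triangulation of $F$ contains a point at
distance at least $ch$ from the interior edges of the other. Near this point,
the two triangles that share the edge overlap one and the same triangle of the
other grid. So (I) holds with $N=3$.

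Any family of grids can be brought to this situation by moving its vertices by
at most $\tau h$, for any small fixed $\tau>0$. Take the subdomains in turn, and
move each vertex lying on $\Sigma$, corners excepted, within its face or ridge.
On the faces that contain the vertex, only a bounded number of interior edges
of the grids already treated come near it, and those that end on a ridge make
an angle bounded from below with that ridge. So there is a new position at
distance at least $c\tau h$ from all these edges. This suffices, since for small
$h$ every edge has an end point that is not a corner.
\end{rem}

\section{Numerical analysis}\label{sec:analysis}

\subsection{Well posedness}
We measure the multipliers by
\[
\|\mu\|_\Lambda^2=|\mu|_h^2+\|\mu\|_*^2,\qquad
\|\mu\|_*=\sup_{v\in X_h}\frac{|\la\mu,[v]\ra_\Sigma|}{\|v\|_X}.
\]
Assumption (I) is used only through the next lemma, which is proven in the
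appendix.

\begin{lem}\label{lem:key}
For $h$ small enough, for all $\mu\in\Lambda$ and all $\chi=(\chi_k)$ with
$\chi_k$ Lipschitz on $\overline{\Omega^k}$,
\begin{align}
\|\mu\|_\Sigma&\lesssim h^{-1/2}\|\mu\|_\Lambda,\label{key1}\\
|\la\mu,[\nabla\chi]\ra_\Sigma|&\lesssim\|\mu\|_\Lambda
 \left(\|[\nabla\chi]\|_\Sigma+h^{-1}\|[\chi]\|_\Sigma\right).\label{key2}
\end{align}
\end{lem}

With a pair $(u,\lambda)\in X_h\times\Lambda$ we associate the residuals
\[
G_1(v)=a(u,v)-\la\lambda,[v]\ra_\Sigma,\qquad
G_2(\mu)=\la\alpha[u]+\cQ\lambda,\mu\ra_\Sigma .
\]
Their norms are taken in the duals of $(X_h,\|\cdot\|_X)$ and of
$(\Lambda,\|\cdot\|_\Lambda)$.

\begin{theo}\label{th:stab}
Under assumption (I) there is $h_0>0$ such that, for $h\le h_0$,
\begin{equation}\label{stab}
\|u\|_X+\|\lambda\|_\Lambda\lesssim\|G_1\|+\|G_2\|
\qquad\forall(u,\lambda)\in X_h\times\Lambda .
\end{equation}
In particular, problem (\ref{cem1})--(\ref{cem2}) has a unique solution, and
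$\|E_h\|_X\lesssim\|f\|$.
\end{theo}

We need two known tools. The first one is the homotopy formula of Costabel and
McIntosh \cite[section 4]{CM} on a bounded Lipschitz domain:
\begin{equation}\label{homotopy}
u=\nabla R_1u+R_2\curl u+R_0u\qquad\forall u\in L^2(\Omega)^3 .
\end{equation}
In this formula the curl is that of distributions on $\Omega$. The linear
operators $R_0,R_1,R_2$ are bounded from $L^2(\Omega)$ to $H^1(\Omega)$, and
$R_2$ is also bounded from $H^{-1}(\Omega)$ to $L^2(\Omega)$.

The second one is a pair of projections $\pi_k:L^2(\Omega^k)\to S_h^k$ and
$\Pi_k:L^2(\Omega^k)^3\to X_h^k$, bounded in $L^2$ uniformly in $h$, with
$\nabla\pi_k=\Pi_k\nabla$ on $H^1(\Omega^k)$, see \cite{AFW}, \cite{CW}. The
usual approximation, trace and inverse inequalities give
\begin{equation}\label{approx}
\begin{aligned}
\|\psi-\pi_k\psi\|_{\Omega^k}&\lesssim h\|\nabla\psi\|_{\Omega^k},\\
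\|Z-\Pi_kZ\|_{\Omega^k}+h^{1/2}\|Z-\Pi_kZ\|_{\partial\Omega^k}
&\lesssim h\|Z\|_{H^1(\Omega^k)} .
\end{aligned}
\end{equation}
We write $\Pi=(\Pi_k)$. Since $\n$ is constant on each face, we can apply
(\ref{approx}) to $Z\times\n$ and get
\begin{equation}\label{h1trace}
|Z\times\n|_h\lesssim h^{1/2}\|Z\|_{H^1(\Omega)} .
\end{equation}
Finally, for $v\in X_h$ and for $Z$ piecewise in $H^1$ with $[Z]=0$, Green's
formula reads
\begin{equation}\label{green}
(Z,\curl v)-(\curl Z,v)=\la Z\times\n,[v]\ra_\Sigma
 +\la Z\times\n,v_T\ra_{\partial\Omega}.
\end{equation}

{\bf Proof of theorem \ref{th:stab}.} The last assertion follows from
(\ref{stab}) and lemma~\ref{lem:mixed}, since the system is square. Suppose that
(\ref{stab}) fails. Then there are grids with $h\to0$ and pairs $(u,\lambda)$
with $\|u\|_X+\|\lambda\|_\Lambda=1$ and $\|G_1\|+\|G_2\|\to0$. We omit the
index of this sequence.

\emph{Step 1: reduction to $G_2=0$.} Define $M\mu\in X_h$ by
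$(M\mu,v)_X=\la\mu,[v]\ra_\Sigma$ for all $v\in X_h$, so that
$\|\mu\|_*=\|M\mu\|_X$. By (\ref{key1}), $(\Lambda,\|\cdot\|_\Lambda)$ is a
Hilbert space. The Riesz representative $\zeta$ of $G_2$ satisfies
$\|\zeta\|_\Lambda\to0$ and $G_2(\mu)=\la[M\zeta]+\cQ\zeta,\mu\ra_\Sigma$. We
replace $(u,\lambda)$ by $(u-M\zeta/\alpha,\lambda-\zeta)$. Then $G_2=0$,
$\|G_1\|\to0$ and $\|u\|_X+\|\lambda\|_\Lambda\to1$.

\emph{Step 2: energy estimate.} Set $\delta=|\lambda|_h$. From
$\alpha[u]=-\cQ\lambda$ we get $G_1(u)=a(u,u)-i\delta^2/\eta$. The imaginary and
the real part of this identity give
\begin{gather}
\delta\to0,\qquad\|u_T\|_{\partial\Omega}\to0,\qquad\|\sigma u\|\to0,
 \label{imag}\\
(\nu\curl u,\curl u)-\kappa^2(\varepsilon u,u)\to0 .\label{real}
\end{gather}
The relation $\alpha[u]=-\cQ\lambda$ and (\ref{h1trace}) also give
\begin{equation}\label{jump}
\|[u]\|_\Sigma\lesssim\delta,\qquad
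|\la Z\times\n,[u]\ra_\Sigma|\lesssim h^{1/2}\delta\,\|Z\|_{H^1(\Omega)} .
\end{equation}

\emph{Step 3: the weak limit is zero.} Let $B$ be the piecewise curl of $u$. Up
to a subsequence, $(u,B)$ converges weakly in $L^2$ to some
$(u_\infty,B_\infty)$. By (\ref{green}), (\ref{imag}) and (\ref{jump}), we have
$(Z,B_\infty)=(\curl Z,u_\infty)$ for all $Z\in H^1(\Omega)^3$. Thus
$u_\infty\in H_0(\curl;\Omega)$ and $B_\infty=\curl u_\infty$.

Let $v\in C^\infty(\overline\Omega)^3$. Lemma~\ref{lem:fit} below, which relies
only on lemma~\ref{lem:key}, provides $I_hv\in X_h$ with $\|v-I_hv\|_X\to0$ and
$\la\lambda,[I_hv]\ra_\Sigma\to0$. Hence $a(u,I_hv)\to0$, and so
$a(u_\infty,v)=0$. By density and uniqueness in (\ref{vf}), $u_\infty=0$.

\emph{Step 4: $u$ is close to a gradient with a small jump.} By (\ref{green})
and (\ref{jump}), the curl of $u$ in the sense of distributions is $B+\gamma$,
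with $\|\gamma\|_{H^{-1}(\Omega)}\lesssim h^{1/2}\delta$. Formula
(\ref{homotopy}) becomes
\[
u=\nabla\psi+z+w,\qquad\psi=R_1u,\quad z=R_2B+R_0u,\quad w=R_2\gamma .
\]
Here $\psi\in H^1(\Omega)$ and $\|w\|\lesssim h^{1/2}\delta$. By step 3, $z$
tends to zero weakly in $H^1(\Omega)$, hence strongly in $L^2(\Omega)$. Let
$\psi_h=(\pi_k\psi)\in S_h$. Since $\Pi u=u$,
\begin{equation}\label{split}
\nabla\psi_h=u-\Pi z-\Pi w,\qquad\nabla(\psi_h-\psi)=(Id-\Pi)(z+w).
\end{equation}
The first identity shows that $\|u-\nabla\psi_h\|\to0$. Together with
(\ref{approx}), (\ref{jump}), $[z]=0$ and the inverse inequality
$\|\Pi_kw\|_{\partial\Omega^k}\lesssim h^{-1/2}\|w\|\lesssim\delta$, it also
shows that
\begin{equation}\label{j1}
\|\nabla\psi_h\|_X\lesssim1,\qquad
\|[\nabla\psi_h]\|_\Sigma\lesssim\delta+h^{1/2}.
\end{equation}
The second identity gives
$\|\nabla(\psi-\psi_h)\|\lesssim h^{1/2}(\delta+h^{1/2})$. On $\Omega^k$ we have
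$\psi-\psi_h=(Id-\pi_k)(\psi-\psi_h)$, so that
$\|\psi-\psi_h\|\lesssim h^{3/2}(\delta+h^{1/2})$. We now use $[\psi]=0$ and the
trace inequality
$\|\phi\|_{\partial\Omega^k}^2\lesssim\|\phi\|_{\Omega^k}\|\phi\|_{H^1(\Omega^k)}$,
and obtain
\begin{equation}\label{j2}
h^{-1}\|[\psi_h]\|_\Sigma\lesssim\delta+h^{1/2}.
\end{equation}

\emph{Step 5: conclusion.} By (\ref{key2}), (\ref{j1}) and (\ref{j2}), we have
$\la\lambda,[\nabla\psi_h]\ra_\Sigma\to0$. Therefore $a(u,\nabla\psi_h)\to0$.
Since $\nabla\psi_h$ has no curl, (\ref{imag}) leaves
$(\varepsilon u,\nabla\psi_h)\to0$. As $\|u-\nabla\psi_h\|\to0$, this proves that
$\|u\|\to0$. Then (\ref{real}) and (\ref{imag}) give $\|u\|_X\to0$. Finally
$\|\lambda\|_*\lesssim\|u\|_X+\|G_1\|\to0$ and $|\lambda|_h\to0$, which
contradicts the normalization. $\Box$

\subsection{Analysis of the best fit}
For a field $w$ that is piecewise in $H^{p+1}$, we set
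$\|w\|_{p+1}=\sum_k\|w\|_{H^{p+1}(\Omega^k)}$. The jump of its interpolant is
only of order $h^p$, so that (\ref{key1}) alone would lose half an order. The
loss is avoided because the leading part of this jump is a gradient.

\begin{lem}\label{lem:fit}
If $w$ is piecewise in $H^{p+1}$ and $[w]=0$, there is $I_hw\in X_h$ such that,
for all $\mu\in\Lambda$,
\[
\|w-I_hw\|_X+|w\times\n|_h\lesssim h^p\|w\|_{p+1},\qquad
|\la\mu,[I_hw]\ra_\Sigma|\lesssim h^p\|w\|_{p+1}\|\mu\|_\Lambda .
\]
\end{lem}

{\bf Proof.} In each subdomain let $q$ be the componentwise Lagrange
interpolant of $w$ of degree $p$, and let $I_hw$ be the canonical N\'ed\'elec
interpolant of $q$. The field $r=w-q$ satisfies
\begin{equation}\label{fit1}
\|r\|_{H^1(\Omega^k)}+h^{-1/2}\|r\|_{\partial\Omega^k}\lesssim h^p\|w\|_{p+1}.
\end{equation}
On a tetrahedron $t$, the field $\curl q$ has degree $p-1$ and is reproduced by
the Raviart--Thomas interpolant. So $q-I_hw$ has no curl, and its circulation
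along each edge is zero. It is thus the gradient of a polynomial $e$ of degree
$p+1$ that vanishes at the vertices of $t$. By tangential continuity, $e$ is
continuous in each subdomain. The N\'ed\'elec interpolant reproduces the
polynomials of degree $p-1$, hence
\[
\|\nabla e\|_t+h^{-1}\|e\|_t\lesssim h^p|q|_{H^p(t)}
\lesssim h^p\left(|w|_{H^p(t)}+h|w|_{H^{p+1}(t)}\right).
\]
In particular $\|\nabla e\|\lesssim h^p\|w\|_{p+1}$. On the layer of width $h$
along $\partial\Omega^k$, the $H^p$ seminorm of $w$ is
$\lesssim h^{1/2}\|w\|_{p+1}$. The inverse trace inequality then gives
\begin{equation}\label{fit2}
\|\nabla e\|_{\partial\Omega^k}+h^{-1}\|e\|_{\partial\Omega^k}
\lesssim h^p\|w\|_{p+1}.
\end{equation}
Since $w-I_hw=r+\nabla e$, this error is $\lesssim h^p\|w\|_{p+1}$ both in the
norm of $X$ and in $L^2(\partial\Omega^k)$. The last bound does not use $[w]=0$.
Applied to $w\times\n$ on both sides of each face, it gives the estimate of
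$|w\times\n|_h$. Finally $[I_hw]=-[r]-[\nabla e]$. We treat the first term by
(\ref{key1}) and (\ref{fit1}), and the second by (\ref{key2}) and (\ref{fit2}).
$\Box$

\subsection{Error estimates}

\begin{theo}\label{th:err}
Assume (I) and $h\le h_0$. Let $E$ solve (\ref{vf}) and let $H=\nu\curl E$. For
all $\tilde E,\tilde H\in X$ that are piecewise in $H^{p+1}$,
\begin{equation}\label{err}
\|E-E_h\|_X\lesssim\|E-\tilde E\|_X+\|H-\tilde H\|_X
 +h^p\left(\|\tilde E\|_{p+1}+\|\tilde H\|_{p+1}\right).
\end{equation}
Consequently $\|E-E_h\|_X\to0$ for every $f\in L^2(\Omega)^3$. If $E$ and $H$ are
piecewise in $H^{p+1}$, then
\[
\|E-E_h\|_X\lesssim h^p\left(\|E\|_{p+1}+\|H\|_{p+1}\right).
\]
\end{theo}

{\bf Proof.} We apply theorem~\ref{th:stab} to $u=E_h-I_h\tilde E$ and
$\lambda=\lambda_h-\tilde H\times\n$. For $v\in X_h$, equations
(\ref{pde})--(\ref{bc}) give
\[
a(E,v)-(f,v)=(H,\curl v)-(\curl H,v)-\la H\times\n,v_T\ra_{\partial\Omega}.
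\]
By (\ref{green}), the right-hand side with $\tilde H$ in place of $H$ equals
$\la\tilde H\times\n,[v]\ra_\Sigma$. Hence
$\|G_1\|\lesssim\|E-I_h\tilde E\|_X+\|H-\tilde H\|_X$. Moreover
$G_2(\mu)=-\la\alpha[I_h\tilde E]+\cQ(\tilde H\times\n),\mu\ra_\Sigma$.
Lemma~\ref{lem:fit} now yields (\ref{err}). The two consequences follow from the
density of smooth fields in $X$ and from the choice $\tilde E=E$, $\tilde H=H$.
$\Box$

\subsection{Convergence of the iterative solver}
For Robin data we set $\|g\|_\Sigma^2=\sum_{k,F}\|g_{k,F}\|_F^2$. The argument
follows the pattern of \cite{CGJ}, and the order $h^2$ is the one found in
\cite{CP} for the Helmholtz equation on conforming grids.

\begin{theo}\label{th:iter}
Assume (I) and $h\le h_0$. The algorithm (\ref{alg1})--(\ref{alg2}) is well
posed. If $g$ is its fixed point, then, with $c>0$ independent of $h$ and
$\omega$,
\[
h^{1/2}\|E^n-E_h\|_X\lesssim\|g^n-g\|_\Sigma
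\le\left(1-c\,\omega(1-\omega)h^2\right)^{n}\|g^0-g\|_\Sigma .
\]
\end{theo}

{\bf Proof.} Let $u_k$ solve (\ref{alg1}) with zero data. Taking $v=u_k$ and the
imaginary part shows that $u_{k,T}=0$ on $\partial\Omega^k$. The extension of
$u_k$ by zero, with $\lambda=0$, then solves (\ref{mixed}) with $f=0$. So
$u_k=0$, and the local problems are well posed.

By linearity we take $f=0$. For arbitrary data $g$, let $u$ solve (\ref{alg1}).
Set $j_{k,F}=g_{k,F}-\alpha u_{k,T}$ and
$(Tg)_{k,F}=P_k(-j_{\ell,F}+\alpha u_{\ell,T})$. Since
\[
\|j+\alpha u_T\|_\Sigma^2-\|-j+\alpha u_T\|_\Sigma^2=-4\eta\im a(u,u)\ge0,
\]
we have $\|Tg\|_\Sigma\le\|g\|_\Sigma$. The family $b=g-Tg$ is the defect in the
proof of lemma~\ref{lem:mixed}. With the multiplier $\lambda$ defined there,
(\ref{defect}) gives
\[
G_1(v)=\frac12\sum_{k,F}\la b_{k,F},v_{k,T}\ra_F,\qquad
G_2(\mu)=\frac12\sum_F\la b_{k,F}-b_{\ell,F},\mu\ra_F .
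\]
The inverse trace inequality, (\ref{key1}) and theorem~\ref{th:stab} yield
$\|u\|_X+\|\lambda\|_\Lambda\lesssim h^{-1/2}\|b\|_\Sigma$. As
$\|b\|_\Sigma\le2\|g\|_\Sigma$, this proves the first inequality. Using
(\ref{defect}), (\ref{key1}) and the inverse trace inequality once more, we get
$\|g\|_\Sigma\lesssim h^{-1}\|g-Tg\|_\Sigma$. The second inequality then follows
from
\[
\|(1-\omega)g+\omega Tg\|_\Sigma^2
\le\|g\|_\Sigma^2-\omega(1-\omega)\|g-Tg\|_\Sigma^2 .\qquad\Box
\]

\section{An example of instability}\label{sec:example}
We now drop assumption (I). In order to separate Bloch waves, we work in the
periodic slab
\[
\Omega=(\R/4\Z)\times(\R/3\Z)\times(-1,1),\qquad
\Omega^\pm=\{\pm x_3>0\},\qquad\Sigma=\{x_3=0\},
\]
with $[v]=v_{+,T}-v_{-,T}$. We take $\nu=\varepsilon=1$, $\sigma=0$ and $p=2$.
Problem (\ref{vf}) is well posed for every $\kappa>0$.

For $h=1/n$ we divide $\Omega$ into boxes of size $2h\times3h\times h$. We cut
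every side of every box by a diagonal, in the same way for all the boxes of a
subdomain and with parallel diagonals on opposite sides. We then join the
triangles to the center of the box. Let $(x,y)\in[-1,1]^2$ be the affine
coordinates on a horizontal rectangle. The horizontal diagonals are $y=x$ in
$\Omega^+$ and $y=-x$ in $\Omega^-$. The two grids thus have the same rectangles
on $\Sigma$.

\begin{theo}\label{th:counter}
There are a frequency $\kappa>0$ and a sequence of these grids, with $h\to0$,
that have the following property. Let the impedance $\eta$ be constant or, more
generally, satisfy $h/\eta\to0$ and $h\eta\to0$. Then
(\ref{cem1})--(\ref{cem2}) has solutions $E_h$, for sources $f_h$, such that
\[
\|f_h\|\to0\qquad\text{and}\qquad\|E_h\|\to1 .
\]
Hence either the discrete problem is singular for infinitely many $h$, or there
is a fixed $f\in L^2(\Omega)^3$ whose discrete solutions are unbounded in
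$L^2(\Omega)$.
\end{theo}

\subsection{The trace spaces}
Let $\theta=\pi h$. In this section all functions and spaces are restricted to
one Bloch class: a translation by $2h$ in $x_1$ multiplies a function by $-1$,
and a translation by $3h$ in $x_2$ multiplies it by $e^{2i\theta}$. The forms
and the projections in (\ref{mixed}) commute with these translations. A solution
of (\ref{mixed}) within the class is therefore a solution of the full problem.

A function on $\Sigma$ is determined by its values on one rectangle, and
$\|\cdot\|_\Sigma$ is a fixed multiple of the norm of $L^2([-1,1]^2)$. For
$\phi(x,y)$ we write $\nabla'\phi=(\partial_x\phi,\frac23\partial_y\phi)$, which
is the tangential gradient of $h\phi$. The trace spaces then depend on $h$ only
through $\theta$, and we regard $\theta$ as a real parameter close to $0$.

The scalar traces from $\Omega^\pm$ form a space of dimension four. A basis is
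given by $\phi_0=x(\cos\theta+iy\sin\theta)$, by the bubble $c^\pm$ of the
diagonal, and by
\[
s^\pm(x,y)=x\mp y(1-|x\mp y|),\qquad
r^\pm(x,y)=(1-x^2)\cos\theta+i\,s^\pm(y,x)\sin\theta .
\]
Indeed, both functions $s^\pm$ equal $x(1-y^2)$ on the boundary of the square.
We have
\begin{equation}\label{D}
r^+-r^-=-iD\sin\theta,\qquad D=2x\left(1-\max(|x|,|y|)\right).
\end{equation}
For small $\theta\ne0$, the jumps of the discrete gradients thus form the space
\[
W=\nabla'\operatorname{span}\{\phi_0,\,r^+,\,s^+,\,s^-,\,c^+,\,c^-,\,D\}.
\]
These seven gradients are smooth in $\theta$, and they are independent at
$\theta=0$. To see this, note that an antiperiodic constant is zero. The
boundary values then reduce a linear relation to one between $s^+-s^-$, $D$,
$c^+$ and $c^-$. Now $s^+-s^-=-D(y,x)$ and $D$ are independent and odd under
$(x,y)\mapsto(-x,-y)$, while $c^+$ and $c^-$ are independent and even. For
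$J\in W$, we denote by $\beta(J)$ the coefficient of $\nabla'D$.

Let $Y^\pm$ be the tangential trace spaces, let $Y=Y^+\cap Y^-=\ker\cQ$, and let
$P$ be the orthogonal projection onto $Y$. We set
\[
V=\{v\in X_h:\ P[v]=0\},\qquad S(u,v)=\la\cQ^{-1}[u],[v]\ra_\Sigma
\quad(u,v\in V),
\]
where $\cQ$ is inverted on $Y^\perp$.

We extend traces into a subdomain by setting the other degrees of freedom to
zero, and we mark the extension by a hat. By scaling, a tangential trace $\xi$
and a scalar trace $\phi$ satisfy
\begin{equation}\label{lift}
\|\hat\xi\|+h\|\curl\hat\xi\|\lesssim h^{1/2}\|\xi\|_\Sigma,\qquad
\|\nabla\hat\phi\|\lesssim h^{1/2}\|\nabla_T\phi\|_\Sigma .
\end{equation}
The second bound uses $\|\phi\|_\Sigma\lesssim h\|\partial_1\phi\|_\Sigma$, which
follows from antiperiodicity. The same bounds hold for traces on
$\partial\Omega$.

\begin{lem}\label{lem:trace}
For $h$ small enough, the following properties hold.

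(i) $\|[v]\|_\Sigma^2\lesssim S(v,v)\lesssim\|[v]\|_\Sigma^2$ on $V$.

(ii) There is an orthogonal splitting $W=W_0\oplus W_1$ such that
$\|PJ\|_\Sigma\lesssim h\|J\|_\Sigma$ on $W_0$ and
$\|J\|_\Sigma\lesssim\|PJ\|_\Sigma$ on $W_1$.

(iii) Each $J\in W_0$ equals $[\nabla\chi]$ for some $\chi\in S_h$ that vanishes
on $\partial\Omega$ and satisfies $\|\nabla\chi\|\lesssim h^{1/2}\|J\|_\Sigma$.
\end{lem}

{\bf Proof.} An element of $Y$ is a single N\'ed\'elec polynomial on the
rectangle. Its covariant components have the form
\[
(a_0+a_1x+a_2y-a_3xy-b_3y^2,\ \ b_0+b_1y+b_2x+a_3x^2+b_3xy).
\]
If its tangential trace vanishes on $y=\pm1$, then $a_1=a_2=a_3=0$ and $a_0=b_3$.
If it also vanishes on $x=\pm1$, then all the coefficients are zero. So the four
affine tangential traces are degrees of freedom for this space of dimension
eight. It follows that $Y$ has dimension four for every $\theta$, with a basis
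that is smooth in $\theta$. The spaces $Y^\pm$ also have smooth bases.

All these spaces lie in the fixed space of the fields that are quadratic on the
four triangles cut out by the diagonals. On this space $\cQ$ is continuous in
$\theta$ and has a kernel of constant dimension. This proves (i).

The singular values of $P:W\to Y$ are Lipschitz functions of $\theta$. Each of
them is therefore $O(\theta)$ or bounded from below near $\theta=0$. This proves
(ii).

The aspect ratio of the rectangles enters in (iii). At $\theta=0$ the field
$\lambda_0=(\frac13-y^2,\frac23xy)$ belongs to $Y$. Its scalar product with
$\nabla'\phi$ on the square is
\begin{align*}
\Phi(\phi)&=\iint\left(\tfrac13-y^2\right)\partial_x\phi
 +\tfrac49\,xy\,\partial_y\phi\\
&=\int\left(\tfrac13-y^2\right)\left(\phi(1,y)-\phi(-1,y)\right)dy
 +\tfrac49\int x\left(\phi(x,1)+\phi(x,-1)\right)dx-\tfrac49\iint x\phi .
\end{align*}
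The first line shows that $\Phi$ vanishes on $x$ and on the even functions
$1-x^2$ and $c^\pm$. Since $\iint xy|x-y|=-\frac8{15}$, we have
$\iint xs^\pm=\frac43-\frac8{15}=\frac45$. The second line then gives
\[
\Phi(s^\pm)=2\int_{-1}^1\left(\tfrac13-y^2\right)(1-y^2)\,dy
 -\tfrac49\cdot\tfrac45=\tfrac{16}{45}-\tfrac{16}{45}=0,
\]
whereas $\Phi(D)=-\frac49\iint xD<0$. At $\theta=0$, the coefficient $\beta(J)$
is thus a fixed multiple of $\la J,\lambda_0\ra_\Sigma$. By smoothness of the
bases of $W$ and $Y$,
\[
|\beta(J)|\lesssim\|PJ\|_\Sigma+\theta\|J\|_\Sigma\qquad\forall J\in W .
\]
On $W_0$ this gives $|\beta(J)|\lesssim\theta\|J\|_\Sigma$. We replace $D$ by
$i(r^+-r^-)/\sin\theta$, according to (\ref{D}). This writes $J$ as
$\nabla'(\phi_+-\phi_-)$, with scalar traces $\phi_\pm$ whose coefficients are
$\lesssim\|J\|_\Sigma$. We conclude by (\ref{lift}). $\Box$

\subsection{A space of weakly damped fields}
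Let ${\mathcal G}$ be the space of the tangential traces of $\nabla S_h$ on
$\partial\Omega$, and let
\[
U=\{u\in V:\ [u]\perp W_0\ \text{on }\Sigma,\quad
 u_T\perp{\mathcal G}\ \text{on }\partial\Omega\}.
\]

\begin{lem}\label{lem:U}
For $h$ small enough, the following properties hold.

(i) For $u\in U$, we have
$\|[u]\|_\Sigma+\|u_T\|_{\partial\Omega}\lesssim h^{1/2}\|\curl u\|$.

(ii) For each $v\in V$ there is $v'\in U$ such that
\[
\|v-v'\|+\|\curl(v-v')\|\lesssim
h^{1/2}\left(\|[v]\|_\Sigma+\|v_T\|_{\partial\Omega}\right).
\]

(iii) There are constants $0<c_1<c_2$ independent of $h$, a number
$\kappa_h\in[c_1,c_2]$ and a field $u_h\in U$ with $\|u_h\|=1$, such that
\[
(\curl u_h,\curl v)=\kappa_h^2(u_h,v)\qquad\forall v\in U .
\]
\end{lem}

{\bf Proof.} We first show that every $u\in X_h$ in the class splits as
\begin{equation}\label{pot}
u=\nabla\psi+z,\qquad\psi\in S_h,\qquad\|z\|\lesssim h\|\curl u\| .
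\end{equation}
On antiperiodic functions, $\partial_1$ has the inverse
$\partial_1^{-1}g=-\frac12\int_{x_1}^{x_1+2h}g$. Let $B=\curl u$ and
$\phi=\partial_1^{-1}u_1$. In each subdomain
\[
u-\nabla\phi=(0,\ \partial_1^{-1}B_3,\ -\partial_1^{-1}B_2).
\]
On a given box this field is $O(hb)$, where $b$ is the maximum of $|B|$ on the
box. On each tetrahedron $t$ of the box there is, by scaling, a quadratic $q_t$
with $u-\nabla q_t=O(hb)$. So $\phi-q_t$ has a Lipschitz constant $O(hb)$ on
$t$, and so has its Lagrange interpolant. The Lagrange interpolant $\psi$ of
$\phi$ therefore satisfies $u-\nabla\psi=O(hb)$. An inverse inequality and a
summation give (\ref{pot}). The traces of $z$ on $\Sigma$ and on $\partial\Omega$
are then $\lesssim h^{1/2}\|\curl u\|$ in $L^2$.

(i) Let $u\in U$, and write $[\nabla\psi]=J_0+J_1$ with $J_i\in W_i$. Since
$[u]\perp W_0$, we have $\|J_0\|_\Sigma\le\|[z]\|_\Sigma$. Since $P[u]=0$, we have
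$PJ_1=-P([z]+J_0)$. Lemma~\ref{lem:trace}(ii) gives
\begin{equation}\label{gradjump}
\|[\nabla\psi]\|_\Sigma\lesssim\|[z]\|_\Sigma\lesssim h^{1/2}\|\curl u\| .
\end{equation}
Moreover $\|u_T\|_{\partial\Omega}\le\|z_T\|_{\partial\Omega}$, because
$u_T\perp{\mathcal G}$. This proves (i).

(ii) Let $P_0$ be the orthogonal projection onto $W_0$. Since $P$ is $O(h)$ on
$W_0$, there is $J\in W_0$ with $P_0(J-PJ)=P_0[v]$ and
$\|J\|_\Sigma\lesssim\|[v]\|_\Sigma$. Take $\chi$ from
lemma~\ref{lem:trace}(iii), and extend $\xi=PJ\in Y^+$ into $\Omega^+$. Let
$\nabla_T\phi$ be the projection of $v_T$ onto ${\mathcal G}$ on
$\partial\Omega$. Then
\[
v'=v-\nabla\chi+\hat\xi-\nabla\hat\phi
\]
belongs to $U$. The estimate follows from (\ref{lift}), since
$\|\xi\|_\Sigma\lesssim h\|J\|_\Sigma$.

(iii) For $u\in X_h$, project the trace $u_{-,T}$ orthogonally onto
$\nabla'\operatorname{span}\{\phi_0,r^-,s^-,c^-\}$. Let $A(u)$ be $h^{1/2}$ times
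the coefficient of $\nabla'r^-$ in this projection. By the inverse trace
inequality, $|A(u)|\lesssim\|u\|$. By (\ref{D}),
\[
\beta([\nabla\psi])=-ih^{-1/2}A(\nabla\psi)\sin\theta .
\]
With (\ref{pot}) and (\ref{gradjump}), we obtain
\begin{equation}\label{A}
|A(u)|\lesssim\min\left(\|u\|,\ \|\curl u\|\right)\qquad\forall u\in U .
\end{equation}

Next let $w=h^{1/2}\nabla\hat r^\pm$ in $\Omega^\pm$. Then $A(w)=1$ and
$\|w\|\lesssim1$, and (\ref{D}) gives $\|[w]\|_\Sigma\lesssim h^{1/2}$. Subtract
from $w$ the extension of $P[w]$ into $\Omega^+$. This gives $v\in V$ with
$A(v)=1$, $\|v\|+\|\curl v\|\lesssim1$, $\|[v]\|_\Sigma\lesssim h^{1/2}$ and
$v_T=0$ on $\partial\Omega$. By (ii), there is $v'\in U$ such that
\[
A(v')=1+O(h),\qquad\|v'\|+\|\curl v'\|\lesssim1 .
\]
Expand $v'$ in an orthonormal basis of eigenvectors of the form
$(\curl\cdot,\curl\cdot)$ on $U$. The part with eigenvalues below $c_1^2$ has a
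curl of norm $O(c_1)$. The part with eigenvalues above $c_2^2$ has norm
$O(1/c_2)$. By (\ref{A}), these two parts contribute less than $1/2$ to $A(v')$
if $c_1$ is small and $c_2$ is large. So there is an eigenvalue in
$[c_1^2,c_2^2]$. $\Box$

\medskip
{\bf Proof of theorem \ref{th:counter}.} We choose a sequence of grids along
which $\kappa_h$ has a limit $\kappa>0$. This choice does not involve $\eta$. On
$V$ we set
\[
b(u,v)=a(u,v)+\alpha S(u,v),\qquad
\|v\|_V^2=\|v\|_X^2+\eta\|[v]\|_\Sigma^2 .
\]
Let $v\in V$. In the volume terms of $b(u_h,v)$ we write $v=v'+(v-v')$ and use
lemma~\ref{lem:U}(ii)--(iii). In the surface terms we use lemmas
\ref{lem:trace}(i) and \ref{lem:U}(i). This gives
\[
|b(u_h,v)|\lesssim\left(|\kappa_h^2-\kappa^2|
 +(h/\eta)^{1/2}+(h\eta)^{1/2}\right)\|v\|_V=o(1)\|v\|_V .
\]
The form $b_1=b+(\kappa^2+1)(\cdot,\cdot)$ satisfies
$|b_1(v,v)|\gtrsim\|v\|_V^2$, as its real and imaginary parts show. So there is
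$w_h\in V$ with $b_1(w_h,v)=b(u_h,v)$ for all $v\in V$, and $\|w_h\|_V\to0$. Let
$E_h=u_h-w_h$ and $f_h=(\kappa^2+1)w_h$. Then $\|E_h\|\to1$, $\|f_h\|\to0$ and
$b(E_h,v)=(f_h,v)$ for all $v\in V$.

It remains to find the multiplier. Set $\lambda_1=-\alpha\cQ^{-1}[E_h]$. The
functional $v\mapsto a(E_h,v)-\la\lambda_1,[v]\ra_\Sigma-(f_h,v)$ on $X_h$
vanishes on $V$. So it equals $\la\lambda_2,[v]\ra_\Sigma$ for some
$\lambda_2\in Y$, and $(E_h,\lambda_1+\lambda_2)$ solves (\ref{mixed}). The last
assertion follows from the Banach--Steinhaus theorem. $\Box$

\subsection{Conclusions}
On interlocking grids the Robin cement has the stability and the order of
convergence of conforming edge elements. On partially matching grids it can
resonate at a frequency where the continuous problem is well posed, and no
impedance $\eta=h^{s}$ with $|s|<1$ prevents this. By remark~\ref{rem:move}, a
small displacement of the nodes is enough to ensure interlocking.

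Some questions are not settled here. Theorem~\ref{th:counter} concerns square
integrable sources and does not assert divergence for smooth ones. We do not
know whether assumption (I) can be removed for $p=1$. Our grids are
quasi-uniform, our constants are not explicit in $\kappa$, and the second order
interface conditions of \cite{PL} are not covered.

\appendix
\section{Inf-sup conditions}
This appendix contains the proof of lemma~\ref{lem:key}. We approximate $\mu$
locally by polynomials, and we then use bubble functions as in the efficiency
proofs of a posteriori error analysis \cite{Verfurth}.

Let $\rho=mh$, where the integer $m$ is fixed below. We cover $\Sigma$ by balls
$B_i$ of radius $\rho$, centered at a maximal $\rho/2$-separated subset of
$\Sigma$. Any fixed dilation of these balls has bounded overlap. Let $\xi_i$ be
smooth functions supported in $B_i$, with $0\le\xi_i\le1$,
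$|\nabla\xi_i|\lesssim1/h$ and $\sum_i\xi_i=1$ on $\Sigma$. For a given $i$, we
consider only the faces and the ridges that meet $B_i$. A polynomial on a face
or on a ridge is extended to $\R^3$ as a constant in the normal directions, and
$|\cdot|_\infty$ denotes its maximum on $3B_i$.

\paragraph{Local polynomials}
There are tangential polynomial fields $q_{i,F}$ of degree at most $p$ such
that
\begin{equation}\label{poly}
\sum_i\delta_i^2\lesssim|\mu|_h^2,\qquad\text{where }
\delta_i^2=\sum_F\|\mu-q_{i,F}\|_{F\cap3B_i}^2 .
\end{equation}
Indeed, for a triangle $t\subset F$ of the grid of $\Omega^k$, let $q_t$ be the
polynomial equal to $P_k\mu$ on $t$. Define $q_{t'}$ from $P_\ell\mu$ for a
triangle $t'$ of the other grid. Then
\[
\|q_t-q_{t'}\|_{t\cap t'}\le\|Q_k\mu\|_t+\|Q_\ell\mu\|_{t'} .
\]
If the convex set $t\cap t'$ has area at least $\vartheta h^2$, it contains a
disc of radius $\gtrsim h$. By equivalence of norms on polynomials, the same
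bound then holds, up to a constant, on any disc of radius $O(h)$ that contains
$t$. Since $F$ is a Lipschitz polygon, two triangles of the same grid that meet
$3B_i$ are connected through a bounded number of triangles sharing edges. For
the grid singled out in (I), they are therefore connected by an overlapping
chain of bounded length. We take $q_{i,F}=q_t$ for one triangle $t$ of this grid
that meets $B_i$. Summation along the chains, and then over $i$, gives
(\ref{poly}).

\paragraph{Bubble functions}
There is $c_0\in(0,1/4)$, depending only on the decomposition, such that the
following holds for small $\rho$.
\begin{itemize}
\item If a face $F$ meets $B_i$, there is a ball of radius $c_0\rho$, centered
on $F\cap2B_i$, whose double meets neither $\partial F$, nor another face, nor
$\partial\Omega$.
\item If a ridge $e$ meets $B_i$, there is a ball of radius $c_0\rho$, centered
on $e\cap2B_i$, whose double meets no corner, no other ridge, and only the faces
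adjacent to $e$.
\end{itemize}
Let $b_{i,F}$ and $b_{i,e}$ be scaled copies of a fixed smooth bump function
$b\ge0$, supported in these balls and positive at their centers. Let $q$ be a
polynomial of degree at most $p$. The Lagrange or N\'ed\'elec interpolant of
$bq$ differs from $bq$ by at most $Cm^{-1}|q|_\infty$, with $C$ independent of
$m$. We fix $m$ so large that the interpolants $I(bq)$ are supported in the
doubled balls and satisfy
\begin{equation}\label{bubble}
\re\la q,I(b_{i,F}q)\ra_F\gtrsim h^2|q|_\infty^2,\qquad
\re\la q,I(b_{i,e}q)\ra_e\gtrsim h|q|_\infty^2 ,
\end{equation}
for polynomials $q$ on $F$ and on $e$ respectively. This choice of $m$ does not
involve the constant in (\ref{poly}).

\paragraph{Proof of (\ref{key1})}
Let $v=\sum_{i,F}I(b_{i,F}q_{i,F})\in X_h$, where each term is taken in the first
subdomain $\Omega^k$ of $F$ and is zero elsewhere. Let
$\tau^2=\sum_{i,F}h^2|q_{i,F}|_\infty^2$. Then $\|[v]\|_\Sigma\lesssim\tau$ and
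$\|v\|_X\lesssim h^{-1/2}\tau$. By (\ref{bubble}) and (\ref{poly}),
\[
\tau^2\lesssim|\la\mu,[v]\ra_\Sigma|+|\mu|_h\tau
\lesssim\left(h^{-1/2}\|\mu\|_*+|\mu|_h\right)\tau .
\]
We conclude with $\|\mu\|_\Sigma\lesssim\tau+|\mu|_h$.

\paragraph{Proof of (\ref{key2})}
Let $\phi=(\phi_k)$ be piecewise Lipschitz. Assume that its support meets only
faces and ridges that meet $B_i$. Integration by parts on each face gives
\begin{equation}\label{ibp}
\cL_i(\phi):=\sum_F\la q_{i,F},[\nabla\phi]\ra_F
=-\sum_F\la\dv q_{i,F},[\phi]\ra_F+\sum_{e,k}\la J_{i,e,k},\phi_k\ra_e .
\end{equation}
Here $J_{i,e,k}=\sum\pm q_{i,F}\cdot\n_{F,e}$. The sum runs over the faces
$F\subset\partial\Omega^k$ adjacent to $e$, the vector $\n_{F,e}$ is the outward
conormal of $F$, and the sign is $+$ if $\Omega^k$ is the first subdomain of $F$.
Each face occurs once with each sign, so that
\begin{equation}\label{cycle}
\sum_kJ_{i,e,k}=0 .
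\end{equation}
We set $r_i^2=h^4\sum_F|\dv q_{i,F}|_\infty^2$ and
$s_i^2=h^2\sum_{e,k}|J_{i,e,k}|_\infty^2$.

We first bound these quantities by means of discrete gradients. Define two
elements of $S_h$ by
\[
\phi_i'=-h^2\sum_FI(b_{i,F}\dv q_{i,F}),\qquad
\phi_i''=h\sum_{e,k}I(b_{i,e}J_{i,e,k}).
\]
The terms of $\phi_i'$ are taken in the first subdomain of $F$, and those of
$\phi_i''$ in $\Omega^k$. By (\ref{bubble}) and (\ref{ibp}),
\[
\re\cL_i(\phi_i')\ge cr_i^2,\qquad\re\cL_i(\phi_i'')\ge cs_i^2-Cr_is_i .
\]
Moreover $|\nabla\phi_i'|\lesssim r_i/h$ and $|\nabla\phi_i''|\lesssim s_i/h$
pointwise, and both functions are supported in $3B_i$. For a small fixed $c'>0$,
the function $\phi_i=\phi_i'+c'\phi_i''$ thus satisfies
\[
\re\cL_i(\phi_i)\gtrsim r_i^2+s_i^2,\qquad
\|\nabla\phi_i\|_X+\|[\nabla\phi_i]\|_\Sigma\lesssim r_i+s_i .
\]
No negative power of $h$ appears here, because $\nabla\phi_i$ has no curl. We
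test $\mu$ with $\sum_i\nabla\phi_i\in X_h$. By (\ref{poly}) and the bounded
overlap,
\begin{equation}\label{res}
\sum_i(r_i^2+s_i^2)\lesssim\|\mu\|_*^2+|\mu|_h^2=\|\mu\|_\Lambda^2 .
\end{equation}

Now let $\chi$ be as in lemma~\ref{lem:key}, and set
\[
N_i=\|[\nabla(\xi_i\chi)]\|_\Sigma+h^{-1}\|[\xi_i\chi]\|_\Sigma .
\]
We apply (\ref{ibp}) to $\phi=\xi_i\chi$. By (\ref{cycle}), on a ridge $e$ we may
replace $\phi_k$ by $\phi_k-\phi_{k_0}$, where $\Omega^{k_0}$ is any subdomain
adjacent to $e$. The subdomains around $e$ are connected through the faces
adjacent to $e$. So $\phi_k-\phi_{k_0}$ is a signed sum of traces of jumps
$[\phi]$ across these faces. The trace inequality on a face gives
$\|[\phi]\|_{\partial F}\lesssim h^{1/2}N_i$. Therefore
$|\cL_i(\xi_i\chi)|\lesssim(r_i+s_i)N_i$, and
\[
|\la\mu,[\nabla\chi]\ra_\Sigma|
\le\sum_i|\la\mu,[\nabla(\xi_i\chi)]\ra_\Sigma|
\lesssim\sum_i(\delta_i+r_i+s_i)N_i .
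\]
Since $\sum_iN_i^2\lesssim\|[\nabla\chi]\|_\Sigma^2+h^{-2}\|[\chi]\|_\Sigma^2$,
the estimates (\ref{poly}) and (\ref{res}) give (\ref{key2}). $\Box$

\end{document}
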